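\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Radiation Loss of Valley-Hall Interface Modes at Sharp Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Optical valley-Hall waveguides are made in slabs of finite thickness, from which light can escape. We determine how much of an interface mode passes a sequence of sharp bends in such a slab, for the full three-dimensional Maxwell system. If inversion symmetry is broken with strength $\delta$ and the interface is a zigzag polygon on the scale $1/\delta$, the transmitted power is $1-\Gamma\delta^3+o(\delta^3)$. The reflected power is only $O(\delta^4)$. The cubic term is radiation, and $\Gamma$ is an explicit sum over the corners. This holds, with $\Gamma>0$, at the centre of the gap and at all other rescaled frequencies outside a locally finite set. Redesigning the corners can make $\Gamma$ arbitrarily small, but never zero. For closed circuits, we show that the resonant enhancement has the exact order $\delta^{-4}$.
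\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A honeycomb photonic crystal has Dirac points at two inequivalent quasi-momenta $\pm K$, called valleys. A perturbation of size $\delta$ that breaks inversion symmetry opens a gap of width proportional to $\delta$. An interface between the two signs of the perturbation then guides two counter-propagating modes, one from each valley. These valley-Hall modes are of practical interest because they go round sharp corners almost without loss \cite{Shalaev}. No topological invariant enforces this, and computed transmissions depend on the geometry \cite{Hu,Torres}. The question is therefore quantitative:
\begin{center}
\emph{How much power is lost at a sharp bend, and where does it go?}
\end{center}
A planar model cannot answer it for optical devices, which are etched in thin slabs. In a slab the gap is a gap for guided waves only, and every frequency lies in the continuum of waves that radiate into the surrounding space. A corner can send light out of the plane as well as backwards. Both effects are discussed in the experiments \cite{Rosiek,Yoshimi}.

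\subsection{Summary of Results}

We consider Maxwell's equations in $\R^3$ for a slab with a Dirac point below the light line. The interface has any fixed number of bends through $\pm\frac{\pi}{3}$ or $\pm\frac{2\pi}{3}$, at mutual distances of order $1/\delta$. Theorems \ref{thm_main} and \ref{thm_circuit} give the following as $\delta\to0$.
\begin{itemize}
\item[(i)] Outside a locally finite set of rescaled frequencies, the scattering problem is uniquely solvable. The reflected power is $O(\delta^4)$ and the radiated power is $\Gamma\delta^3+o(\delta^3)$.
\item[(ii)] The constant $\Gamma$ is strictly positive. Hence \textbf{bending immunity in a slab is limited by radiation}, which exceeds backscattering by a factor of at least $c/\delta$.
\item[(iii)] Changing the perturbation on finitely many cells at each corner can make $\Gamma$ as small as desired, but cannot make it vanish.
\item[(iv)] In a closed circuit, the peak of the out-going resolvent has order exactly $\delta^{-4}$.
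\end{itemize}
Positivity is not assumed through a Fermi golden rule hypothesis. It is proved for every slab that satisfies our spectral assumptions.

\subsection{Relation to Previous Results}

Straight interfaces in planar honeycomb media are well understood \cite{FLWedge,LWZ,DW,LLQZ}. Our starting point is the work of Ammari and Qiu \cite{AQ}, who treat one $\frac{2\pi}{3}$ bend for a planar scalar operator. They prove that, away from finitely many frequencies, the scattering matrix exists and is unitary. Their theorem does not bound the reflection coefficient, and they leave open the $\frac{\pi}{3}$ bend, multiple bends, and long-lived modes in closed circuits. We treat these geometries for slabs, where the scattering matrix turns out not to be unitary.

Drouot \cite{Drouot} constructs perfectly transmitted edge states for the planar Dirac operator with a bent domain wall; see also \cite{BBD} for wave packets on curved walls. That operator describes one valley and has no channel for reflection or radiation. It is our limit $\delta=0$, and the losses that we compute are corrections to it. We know of no earlier rigorous result on bends of valley-Hall interfaces for the three-dimensional Maxwell system.

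Several of our tools are classical. We use a Schur complement reduction, and a flux form as in \cite{FJ,AQ}. Deducing the vanishing of evanescent waves from that of propagating waves by analyticity is an idea from Rellich-type theorems for open waveguides; see \cite{ABFH} and its references. To exclude critical points of a stream function we use a level-set argument that goes back to Rad\'o and Kneser; see \cite{AM}. The main new step is an exact envelope equation in which both radiation and valley mixing are confined to the corners. It holds although the perturbation fills the plane and the Green operator of the slab is singular on the light cone.

\subsection{Outline of Paper}

Section \ref{sec_setup} states the results. Section \ref{sec_structure} proves them from a list of propositions, and Section \ref{sec_discussion} discusses open questions. The propositions are proved in Section \ref{sec_green} (the Green operator of the slab), Section \ref{sec_envelope} (the envelope equation) and Section \ref{sec_dirac} (the Dirac limit). The appendix constructs slabs that satisfy all our assumptions.

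\subsection{Notation}

\subsubsection{Geometry}
\begin{itemize}
\item Points of $\R^3$ are $(x,y)$ with $x\in\R^2$. The slow variable is $X=\delta x$.
\item $\Lambda=\mathbb Z\bm e_1\oplus\mathbb Z\bm e_2$, where $\bm e_1=(1,0)$ and $\bm e_2=(-\frac12,\frac{\sqrt3}2)$. The six unit vectors of $\Lambda$ are the \emph{zigzag directions}. The lattice lines in these directions cut the plane into triangles. The cell $Y$ consists of two adjacent triangles.
\item $\mathbb T=\R^2/\Lambda^*$ carries the probability measure $d\mu(k)=|Y|(2\pi)^{-2}dk$. We put $K=\frac{2\pi}3(1,\sqrt3)$, so that $K\cdot e\equiv\pm\frac{2\pi}3$ modulo $2\pi$ for each zigzag direction $e$.
\end{itemize}

\subsubsection{Fields and spaces}
\begin{itemize}
\item For $u=(\bm E,\bm H)$ let $\M u=(i\curl\bm H,-i\curl\bm E)$ and $\M_\nu u=(-\nu\times\bm H,\nu\times\bm E)$. The power flux density in the direction $\nu$ is $u^*\M_\nu u=2\Re(\bm E\times\overline{\bm H})\cdot\nu$.
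\item All fields are \emph{TE-like}: $E_1,E_2,H_3$ are even in $y$ and the other components are odd.
\item The \emph{layer} is $\{|y|<h\}$, and $\mathfrak h$ is the space of $L^2$ fields on $Y\times(-h,h)$. We identify $L^2$ fields on the layer with $\ell^2=\ell^2(\Lambda;\mathfrak h)$. The Bloch transform is $\tilde u(k)=\sum_ne^{-ik\cdot n}u(n)$. A hat denotes a Fourier transform.
\item $L^q_N=\ip{X}^{-N}L^q(\R^2)$, and $\|\cdot\|_N$ is the norm of $L^2_N$. Inner products are linear in the second argument. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\sigma\cdot\xi=\sigma_1\xi_1+\sigma_2\xi_2$.
\end{itemize}

\section{Setup and Main Results}\label{sec_setup}

In a medium $\E=\diag(\varepsilon,\mu)$, the time-harmonic Maxwell system is $\M u=\omega\E u$. We perturb $\E$ by multiples of $b=\diag(b_\varepsilon,b_\mu)$.

\begin{assumption}\label{as_slab}
The scalar functions $\varepsilon,\mu,b_\varepsilon,b_\mu$ are real, bounded, $\Lambda$-periodic and even in $y$. The functions $\varepsilon,\mu$ are uniformly positive. For $|y|>h-1$ we have $\E=1$ and $b=0$. A solution of $\M u=\omega\E u$, $\omega>0$, that vanishes for $|y|>h-1$ vanishes everywhere.
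\end{assumption}

The last property is unique continuation. It holds for piecewise Lipschitz coefficients with regular pieces \cite{BCT}.

Let $\beta(q)=\sqrt{\omega^2-|q|^2}\in[0,\infty)\cup i(0,\infty)$. A $k$-quasi-periodic field is \emph{out-going} if it has a Rayleigh expansion
\begin{equation}\label{eq_rayleigh}
u=\sum_{q\in k+\Lambda^*}u_q\,e^{iq\cdot x+i\beta(q)y},\qquad y>h-1 .
\end{equation}
The \emph{light disc} is $\{|k|\le\omega\}\subset\mathbb T$. For $k$ outside it, out-going fields decay exponentially in $y$.

\begin{assumption}[Dirac point below the light line]\label{as_dirac}
There is $\omega_*\in(0,\frac{2\pi}3)$ such that the out-going $K$-quasi-periodic solutions of $\M u=\omega_*\E u$ are spanned by two fields $u_1,u_2$. For some $v>0$ and all $\xi\in\R^2$, with inner products in $L^2(Y\times\R)$,
\begin{equation}\label{eq_dirac_matrices}
\big(\ip{u_i,\E u_j}\big)=1,\qquad \big(\ip{u_i,\M_\xi u_j}\big)=v\,\sigma\cdot\xi,\qquad \omega_*\big(\ip{u_i,bu_j}\big)=-v\sigma_3 .
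\end{equation}
\end{assumption}

\begin{assumption}[No-fold condition]\label{as_nofold}
For $k\in\mathbb T\setminus\{\pm K\}$, the equation $\M u=\omega_*\E u$ has no nonzero out-going $k$-quasi-periodic solution.
\end{assumption}

These are the slab versions of the bulk assumptions in \cite{AQ}, and they are in force throughout. The relations \eqref{eq_dirac_matrices} are the usual ones when $\E$ and $b$ are invariant under rotation by $\frac{2\pi}3$, $\E$ is even in $x$ and $b$ is odd \cite{LWZ}. The constant in the last relation only normalizes $b$. The bound on $\omega_*$ says that the period is less than a third of the vacuum wavelength. Proposition \ref{prop_example} shows that the three assumptions can be met together.

We write
\[
\omega=\omega_*+v\delta z .
\]
To leading order, the gap of the slabs $\E\pm\delta b$ is $z\in(-1,1)$.

\medskip
\noindent\textbf{The interface.} Let $\Sigma$ be an oriented simple polygonal line whose sides have zigzag directions. It has a finite nonempty set $\mathcal V$ of vertices, at each of which it turns by $\pm\frac\pi3$ or $\pm\frac{2\pi}3$. It is either closed or \emph{open}. An open $\Sigma$ begins with a ray $\Sigma_L$ and ends with a ray $\Sigma_R$, and these two \emph{arms} go to infinity in different directions.

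Let $m_\Sigma$ be $1$ to the right of $\Sigma$ and $-1$ to its left. For a side $j$, let $m_j$ be the same function for the full line through that side. Let $e_j$ be the direction of this line, and let $(s,\tau)$ be coordinates along and across it. For $j=L,R$, let $\one_j$ be the indicator of the half-plane $\{s<0\}$, respectively $\{s>0\}$.

We call $\delta$ \emph{admissible} if $\delta^{-1}\mathcal V\subset\Lambda$, and only consider such $\delta$. For a single bend at the origin, every $\delta$ is admissible. We also allow each corner to be redesigned. For $p\in\mathcal V$, fix a real compactly supported function $d_p$ that is constant on triangles; it may be zero. The bent-interface medium is
\[
\E_\delta=\E+\delta\,m^\delta b,\qquad m^\delta(x)=m_\Sigma(\delta x)+\sum_{p\in\mathcal V}d_p(x-p/\delta).
\]

A \emph{guided mode} of a straight interface is a nonzero solution that is quasi-periodic along it and square integrable over one period.

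\begin{proposition}[Straight-interface modes]\label{prop_straight}
Let $z$ lie in a compact subset of $(-1,1)$ and let $\delta$ be small. Up to scalar factors, the medium $\E+\delta m_j(\delta x)b$ has exactly two guided modes $u_j^\pm$ at frequency $\omega$. They can be normalized to carry power $\pm1$ in the direction $e_j$.
\end{proposition}

For open $\Sigma$, a \emph{scattering solution} is a solution of $\M u=\omega\E_\delta u$ in $\R^3$ such that
\begin{gather}
u-\one_L(u_L^++r\,u_L^-)-t\,\one_Ru_R^+\ \text{ is square integrable on the layer},\label{eq_scatt}\\
\hat u(q,y)=e^{i\beta(q)(y-h)}\,\hat u(q,h)\quad\text{for }y>h-1,\label{eq_outgoing}
\end{gather}
for some $r,t\in\C$. The Fourier transform is taken in $x$. The quasi-momenta of $u_j^\pm$ are close to $\pm K\cdot e_j$, so $\hat u$ is an $L^2$ function near $\{|q|\le\omega\}$ and \eqref{eq_outgoing} makes sense. The power radiated through the two faces of the slab is
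\[
\mathcal P=\frac1{2\pi^2}\int_{|q|<\omega}\frac{\beta(q)}{\omega}\,|\hat u(q,h)|^2\,dq .
\]

Two objects enter the formula for $\mathcal P$. The first is the scattering state of the Dirac operator $D=\sigma\cdot(-i\nabla)+m_\Sigma\sigma_3$ on $L^2(\R^2;\C^2)$. Let $\phi_j=e^{izs-|\tau|}\varsigma_j$, where $\varsigma_j$ is a unit vector with $(\sigma\cdot e_j)\varsigma_j=\varsigma_j$ and $\sigma_1\overline{\varsigma_j}=\varsigma_j$.

\begin{proposition}\label{prop_dirac}
Let $\Sigma$ be open. The eigenvalues of $D$ form a locally finite subset of $(-1,1)$ that does not contain $0$. For every other $z\in(-1,1)$, the equation $D\psi=z\psi$ has a unique solution $\psi_z\in\one_L\phi_L+\C\,\one_R\phi_R+L^2$. For each $X\in\R^2$, the function $z\mapsto\psi_z(X)$ is meromorphic near $(-1,1)$, and $\psi_0(X)\ne0$.
\end{proposition}

The existence of such states off a locally finite set is due to Drouot \cite{Drouot}, in a slightly different geometry. The statements at $z=0$ are what we need in addition. Let $\mathcal I^{exc}$ consist of the eigenvalues of $D$ and of those $z$ for which $\psi_z$ vanishes at every vertex. By the proposition, $\mathcal I^{exc}$ is locally finite in $(-1,1)$ and $0\notin\mathcal I^{exc}$. It depends only on $\Sigma$.

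The second object describes a corner on the scale of the lattice. Let $m_p(x)=\lim_{\delta\to0}m_\Sigma(p+\delta x)+d_p(x)$. Let $\mathcal T(\bm E,\bm H)=(\overline{\bm E},-\overline{\bm H})$ denote time reversal. For $a=(a_+,a_-)\in\C^2\oplus\C^2$ put
\[
u_{a_+}=\sum_ia_{+,i}\,u_i,\qquad u_{a_-}=\sum_ia_{-,i}\,\mathcal Tu_i,\qquad u_a=u_{a_+}+u_{a_-}.
\]
Let $e,e'$ be the directions of the two sides issuing from $p$. Let $Y_p$ be the parallelogram that they span, and let $\epsilon_p$ be the sign of $m_\Sigma$ in the convex sector between them. Summing two geometric series shows that, near the light disc, the Bloch transform of $\omega_*m_pbu_a$ is
\begin{equation}\label{eq_F}
F_p(k)a=\omega_*\sum_\pm\frac{2\epsilon_p\,(\one_{Y_p}bu_{a_\pm})^\sim(k)}{\Delta(k\mp K)}+\omega_*(d_pbu_a)^\sim(k),
\end{equation}
where $\Delta(\xi)=(1-e^{-i\xi\cdot e})(1-e^{-i\xi\cdot e'})$. The denominators do not vanish on the light disc, because $\omega_*<\frac{2\pi}3$. Solve $(\M-\omega_*\E)u=F_p(k)a$ with $u$ out-going, and let $u_k[a]$ be the coefficient with $q=k$ in \eqref{eq_rayleigh}. The \emph{corner form} is
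\begin{equation}\label{eq_Q}
Q_p(a)=\frac{2|Y|^2}{v}\int_{|k|<\omega_*}\frac{\sqrt{\omega_*^2-|k|^2}}{\omega_*}\,\big|u_k[a]\big|^2\,d\mu(k).
\end{equation}

\begin{theorem}[Loss at sharp bends]\label{thm_main}
Let $\Sigma$ be open and let $I\subset(-1,1)\setminus\mathcal I^{exc}$ be compact. The following hold for small admissible $\delta$, uniformly in $z\in I$.
\begin{itemize}
\item[(i)] There is exactly one scattering solution. In particular, there is no corner-localized mode.
\item[(ii)] We have $|r|^2+|t|^2+\mathcal P=1$ and
\begin{equation}\label{eq_law}
|r|^2=O(\delta^4),\qquad \mathcal P=\Gamma(z)\delta^3+o(\delta^3),\qquad |t|^2=1-\Gamma(z)\delta^3+o(\delta^3),
\end{equation}
where
\[
\Gamma(z)=\sum_{p\in\mathcal V}Q_p\big(\psi_z(p),0\big).
\]
\item[(iii)] For every choice of $d_p$, the form $Q_p$ is positive definite on $\C^4$. Hence $\min_I\Gamma>0$.
\item[(iv)] The infimum of $\max_I\Gamma$ over all choices of the $d_p$ is zero.
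\end{itemize}
\end{theorem}

Incidence from the other arm is handled in the same way, with the valleys exchanged.

For closed $\Sigma$, let $\mathcal R_\delta(z)$ be the operator on $\ell^2$ that maps a source $f$ to the solution of $(\M-\omega\E_\delta)u=f$ that satisfies \eqref{eq_outgoing} and is square integrable on the layer. The peak of its norm is the stationary measure of the quality factor of the circuit.

\begin{theorem}[Closed circuits]\label{thm_circuit}
Let $\Sigma_0$ be a closed zigzag polygon with vertices in $\Lambda$. There are $\eta,L_0>0$ such that, for $\Sigma=L\Sigma_0$ with $L\ge L_0$, the operator $D$ has eigenvalues in $(-\eta,\eta)$ and each of them has the following property. Let $I\subset(-1,1)$ be a compact interval that contains this eigenvalue in its interior and contains no other. For small admissible $\delta$, the operator $\mathcal R_\delta(z)$ is well defined for all $z\in I$, and
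\[
c\,\delta^{-4}\le\sup_{z\in I}\|\mathcal R_\delta(z)\|\le C\,\delta^{-4}.
\]
\end{theorem}

The exponent agrees with \eqref{eq_law}: a round trip takes a time of order $\delta^{-1}$ and loses a fraction of order $\delta^3$ of the energy.

\section{The Cubic Loss Law: Main Structure of Proof}\label{sec_structure}

We first reduce Maxwell's equations exactly to an equation for a four-component envelope. We then solve that equation uniformly in $\delta$, and read off the losses from two flux identities. Throughout, $z$ stays in a compact subset of $(-1,1)$, and constants are independent of $z$ and of small $\delta$.

\subsection{Envelope Formulation}

\begin{proposition}\label{prop_green}
\begin{itemize}
\item[(i)] For real $(k,\omega)$ near $(\mathbb T\setminus\{\pm K\})\times\{\omega_*\}$ and $f\in\mathfrak h$, the equation $(\M-\omega\E)u=f$ has a unique out-going $k$-quasi-periodic solution. Its restriction to the layer defines a bounded operator $G(k,\omega)$ on $\mathfrak h$. This operator is real-analytic off the circle $|k|=\omega$. Near that circle it is an analytic function of $(k,\omega,\beta(k))$.
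\item[(ii)] The operator $\rho=(G-G^*)/i$ vanishes outside the light disc. Inside it,
\[
\ip{f,\rho f}=2|Y|\,\frac{\beta(k)}\omega\,|u_k|^2 .
\]
\item[(iii)] For $k=\pm K+\xi$ with $\xi$ small,
\[
G(k,\omega)=U_\pm(\xi)\big(\lambda_\pm(\xi)-\omega\big)^{-1}U_\pm(\xi)^*+G_{reg}(k,\omega),
\]
where $U_\pm$, $\lambda_\pm$ and $G_{reg}$ are analytic. The two columns of $U_\pm$ are $\E$-orthonormal on $Y\times\R$, and $U_\pm(0)a_\pm=u_{a_\pm}$. The matrices $\lambda_\pm$ are Hermitian, with $\lambda_+(\xi)=\omega_*+v\sigma\cdot\xi+O(|\xi|^2)$ and $\lambda_-(\xi)=\overline{\lambda_+(-\xi)}$.
\end{itemize}
\end{proposition}

Fix a small $\varrho>0$ with $\omega_*+2\varrho<\frac{2\pi}3$, and a real $\chi\in C_c^\infty(\{|\xi|<\varrho\})$ equal to $1$ near $0$. Choose a smooth block-diagonal Hermitian matrix $\mathsf t(\xi)$ on $\R^2$ as follows. It equals $v^{-1}\diag(\lambda_+-\omega_*,\lambda_--\omega_*)$ for $|\xi|\le\varrho$, it equals the linear part of this matrix for $|\xi|\ge2\varrho$, and $|\mathsf t(\xi)a|\ge\frac12|\xi||a|$. For envelopes $\alpha=(\alpha_+,\alpha_-)\in L^2(\R^2;\C^4)$ define
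\[
T=\delta^{-1}\mathsf t(-i\delta\nabla),\qquad (J\alpha)(n)=\delta|Y|^{1/2}\sum_\pm e^{\pm iK\cdot n}\big[(\chi U_\pm)(-i\delta\nabla)\alpha_\pm\big](\delta n).
\]
Then $\widetilde{J\alpha}(\pm K+\xi)=\chi U_\pm\alpha^\sharp_\pm(\xi)$, where $\alpha^\sharp(\xi)=\delta^{-1}|Y|^{-1/2}\hat\alpha(\xi/\delta)$ and $\int|\alpha^\sharp|^2d\mu=\|\alpha\|^2$. Let $G_1$ be the Bloch multiplier
\[
G_1=G-\sum_\pm\chi^2\,U_\pm(\lambda_\pm-\omega)^{-1}U_\pm^* .
\]
It is continuous on $\mathbb T$, smooth off the light circle and self-adjoint off the light disc. We use no regularity of $G_1$ on the light circle beyond continuity.

The equation $(\M-\omega\E)u=P$, with $u$ out-going, becomes the pair
\begin{equation}\label{eq_pair}
u=J\alpha+G_1P,\qquad v\delta\,(T-z)\alpha=J^*P .
\end{equation}
For the perturbed medium with a source $f$ we have $P=\delta Bu+f$, where $B=\omega m^\delta b$. By a Neumann series, the operators
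\[
A=(1-\delta G_1B)^{-1},\qquad A'=(1-\delta BG_1)^{-1},\qquad W=BA=A'B
\]
are bounded on $\ell^2$. Eliminating $P$ from \eqref{eq_pair} gives
\begin{equation}\label{eq_envelope}
u=AJ\alpha+AG_1f,\qquad H\alpha=(v\delta)^{-1}J^*A'f,
\end{equation}
with the \emph{envelope operator}
\[
H=T-z+V,\qquad V=-v^{-1}J^*WJ .
\]
We include the value $\delta=0$, for which $H$ means $H_0=\diag(D,\overline D)-z$.

A \emph{model} is one of the functions $m_j$ or one of the constants $\pm1$. A subscript $j$ on $B,A,A',W,V,H$ means that $m^\delta(x)$ is replaced by the model $m_j(\delta x)$.

We need two classes of operators between the spaces $\ell^2$ and $L^2(\R^2;\C^4)$. Write the kernel of such an operator in the variables $x,x'$, where $x=n$ on the lattice and $x=X/\delta$ in the continuum. Multiply it by $\delta$ once for each continuous variable. Let $d(x)=\dist(x,\delta^{-1}\mathcal V)$. The operator is
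\begin{itemize}
\item \emph{local} if the result is $O(\ip{x-x'}^{-N})$ for every $N$;
\item a \emph{corner operator} if it is $O(\ip{d(x)}^{-N}\ip{d(x')}^{-N})$ for every $N$.
\end{itemize}
For example, $J$ is local. Products of local operators are local, and the product of a local operator and a corner operator is a corner operator. So is $C'SC$, whenever $C,C'$ are corner operators and $S$ is uniformly bounded on $\ell^2$.

Let $\Omega_j$ be the set of points $X$ whose nearest side of $\Sigma$ is $j$. The points whose nearest point on $\Sigma$ is a vertex are divided along the bisector.

\begin{proposition}[Normal form]\label{prop_normal}
\begin{itemize}
\item[(i)] For each model, $A_jJ$, $J^*A_j'$ and $\delta^{-1}(A_jJ-J)$ are local. The operator $V_j$ is local and self-adjoint, does not couple the valleys, and commutes with translations along $e_j$. The Bloch transforms of $W_jJ\alpha$ and $B_jJ\alpha$ vanish near the light disc.
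\item[(ii)] With sums over the sides, $C=\sum_j(B-B_j)A_jJ\one_{\Omega_j}$ is a corner operator, and
\begin{equation}\label{eq_AJ}
AJ=\sum_jA_jJ\one_{\Omega_j}+\delta AG_1C,\qquad WJ=\sum_jW_jJ\one_{\Omega_j}+A'C .
\end{equation}
\item[(iii)] $V-\sum_jV_j\one_{\Omega_j}$ is a corner operator. For each model $i$, there are local operators $S,S'$ such that $V-V_i-S'(B-B_i)S$ is a corner operator.
\item[(iv)] With $Z=\rho^{1/2}A'C$, we have $i(H-H^*)=v^{-1}\delta\,Z^*Z$.
\end{itemize}
\end{proposition}

These formulas extend $H$, $AJ$ and $Z$ to envelopes of polynomial growth.

\subsection{Solution of the Envelope Equation}

Let $\Sigma$ be open. For each arm $j$, Lemma \ref{lem_models} provides one solution $\phi_j^\pm$ of $H_j\phi=0$ in each valley. As $\delta\to0$, they tend to $(\phi_j,0)$ and $(0,\overline{\phi_j})$. Let $\theta_j(s)$ be a smooth function equal to $\one_j$ for $|s|>1$. Let $\mathcal X\subset L^2_{-1}$ be the space of envelopes
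\[
\alpha=\sum_{j=L,R}\sum_\pm c_j^\pm(\alpha)\,\theta_j\phi_j^\pm+w,\qquad \|\alpha\|_{\mathcal X}=\sum|c_j^\pm(\alpha)|+\|w\|_{H^1}<\infty .
\]
The amplitudes $c_L^+,c_R^-$ are \emph{incoming}, and $c_L^-,c_R^+$ are \emph{outgoing}.

\begin{proposition}\label{prop_flux}
\begin{itemize}
\item[(i)] If $\alpha,\gamma\in\mathcal X$ and $H\alpha,H^*\gamma\in L^2_1$, then
\begin{equation}\label{eq_flux}
i\big(\ip{\gamma,H\alpha}-\ip{H^*\gamma,\alpha}\big)=\sum_\pm\pm\Big(\overline{c_R^\pm(\gamma)}\,c_R^\pm(\alpha)-\overline{c_L^\pm(\gamma)}\,c_L^\pm(\alpha)\Big).
\end{equation}
\item[(ii)] For $\delta>0$, the modes of Proposition \ref{prop_straight} are $u_j^\pm=(v\delta)^{-1/2}A_jJ\phi_j^\pm$. The scattering solutions are the fields $(v\delta)^{-1/2}AJ\alpha$, where $\alpha\in\mathcal X$, $H\alpha=0$ and $(c_L^+,c_R^-)=(1,0)$. For such a solution, $r=c_L^-$ and $t=c_R^+$.
\end{itemize}
\end{proposition}

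\begin{proposition}[Uniform solvability]\label{prop_solve}
Let $z$ lie in a compact set that contains no eigenvalue of $D$, and let $\delta\ge0$ be small.
\begin{itemize}
\item[(i)] For $f\in L^2_1$, the equation $H\alpha=f$ has exactly one solution in $\mathcal X$ with prescribed incoming amplitudes. It is bounded in $\mathcal X$ by the data. The same holds for $H^*$ with prescribed outgoing amplitudes.
\item[(ii)] If $f=0$, then $\ip{X}^{-1}\alpha$ is also bounded in $C^{1/2}(\R^2)$, for $H$ and for $H^*$.
\item[(iii)] The solution $\alpha_\delta$ of $H\alpha=0$ with incoming amplitudes $(1,0)$ tends to $(\psi_z,0)$ as $\delta\to0$. The convergence is locally uniform in $X$ and uniform in $z$.
\end{itemize}
\end{proposition}

\subsection{Calculation of the Reflected and Radiated Power}

\begin{lemma}\label{lem_Z}
Let $\Sigma$ be open or closed. If $\ip X^{-1}\alpha$ is bounded in $C^{1/2}$, then
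\[
v^{-1}\|Z\alpha\|^2=\delta^2\sum_{p\in\mathcal V}Q_p(\alpha^p)+o(\delta^2),\qquad \alpha^p=\big(e^{iK\cdot p/\delta}\alpha_+(p),\,e^{-iK\cdot p/\delta}\alpha_-(p)\big).
\]
\end{lemma}

\begin{proof}
A corner operator from $L^2$ to $\ell^2$ has a kernel of size $\delta^{-1}$, concentrated on an area of order $\delta^2$. It therefore maps $\alpha$ to a vector of norm $O(\delta)$. Let $C_0=\sum_j(B-B_j)J\one_{\Omega_j}$. Then $A'=1+O(\delta)$, and $\delta^{-1}(C-C_0)$ is a corner operator by Proposition \ref{prop_normal}(i) and \eqref{eq_separation} below. Hence $Z\alpha=\rho^{1/2}C_0\alpha+O(\delta^2)$.

Near each vertex $p$, replace $\alpha$ by the constant $\alpha(p)$ and replace $\Sigma$ by the infinite wedge at $p$. This changes $C_0\alpha$ by $O(\delta^{3/2})$. The terms containing $B_j$ have no Bloch transform near the light disc. Moreover, $J$ maps a constant $a$ to $\delta|Y|^{1/2}u_a$. Thus, in $L^2$ of the light disc,
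\[
\widetilde{C_0\alpha}(k)=\delta|Y|^{1/2}\sum_pe^{-ik\cdot p/\delta}F_p(k)\alpha^p+O(\delta^{3/2}).
\]
Now $\rho(k,\omega)\to\rho(k,\omega_*)$ uniformly. The cross terms between different vertices tend to zero by the Riemann--Lebesgue lemma. Proposition \ref{prop_green}(ii) identifies the diagonal terms with \eqref{eq_Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Existence and uniqueness follow from Propositions \ref{prop_flux}(ii) and \ref{prop_solve}. A solution in $L^2(\R^3)$ satisfies \eqref{eq_outgoing} and could be added to the scattering solution, so it vanishes. This proves (i).

Let $\alpha=\alpha_\delta$. The source of the scattering solution is $P=(v\delta)^{-1/2}\delta WJ\alpha$. By Proposition \ref{prop_green}(ii) and \eqref{eq_AJ},
\[
\mathcal P=\|\rho^{1/2}P\|^2=v^{-1}\delta\|Z\alpha\|^2 .
\]
Take $\gamma=\alpha$ in \eqref{eq_flux}. Proposition \ref{prop_normal}(iv) gives $H^*\alpha=iv^{-1}\delta Z^*Z\alpha$, and therefore $-\mathcal P=|t|^2+|r|^2-1$. Lemma \ref{lem_Z} and Proposition \ref{prop_solve} give $\mathcal P=\Gamma\delta^3+o(\delta^3)$.

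To estimate $r$, let $\gamma$ solve $H^*\gamma=0$ with $c_L^-(\gamma)=1$ and $c_R^+(\gamma)=0$. Let $\Pi_-$ be the projection on the second valley. Apply \eqref{eq_flux} to $\Pi_-\gamma$ and $\alpha$. Since $c_R^-(\alpha)=0$, we obtain
\[
r=-i\ip{[H^*,\Pi_-]\gamma,\alpha}.
\]
By Proposition \ref{prop_normal}(i) and (iii), the commutator is a corner operator on $L^2(\R^2)$. Its kernel has size $\delta^{-2}$ and is concentrated on an area of order $\delta^2$ in each variable. Both $\alpha$ and $\gamma$ are $O(\ip X)$ pointwise. Hence $|r|\le C\delta^2$, which completes (ii).

Parts (iii) and (iv) are proved in Section \ref{sec_positive}.
\end{proof}

\subsection{Closed Circuits}

\begin{proof}[Proof of Theorem \ref{thm_circuit}]
Take $\eta$ and $L_0$ from Lemma \ref{lem_large}. Let $z_0\in(-\eta,\eta)$ be an eigenvalue of $D$. Let $\mathcal N$ be the kernel of $H_0$ at $z=z_0$, and let $\Pi^\perp$ be the orthogonal projection on $\mathcal N^\perp$. By that lemma, no nonzero element of $\mathcal N$ vanishes at a vertex.

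For $z\in I$, the inverse of $H_0$ on $\mathcal N^\perp$ is bounded from $H^{-1}$ to $L^2$. Lemma \ref{lem_consistency} then gives, for $w\in H^1\cap\mathcal N^\perp$,
\[
\|w\|\le C\|\Pi^\perp Hw\|+C\delta\|w\|_{H^1},\qquad \|w\|_{H^1}\le C\big(\|\Pi^\perp Hw\|+\|w\|\big).
\]
The same holds for $H^*$. So the compression of $H$ to $\mathcal N^\perp$ is uniformly invertible. For $a\in\mathcal N$, let $\Psi a$ be the unique element of $a+\mathcal N^\perp$ with $\mathsf S(z)a:=H\Psi a\in\mathcal N$. Define $\Psi'$ in the same way from $H^*$. The matrix $\mathsf S$ is continuous in $z$, and
\[
\mathsf S(z)=z_0-z+O(\delta),\qquad \Psi a=a+O(\delta)\|a\|,\qquad H^{-1}=\Psi\,\mathsf S^{-1}\Psi'^*+O(1).
\]
The last identity holds whenever $\mathsf S$ is invertible.

Since $\mathcal N\subset L^4$, Lemma \ref{lem_consistency} bounds $\Psi a$ in $C^{1/2}$, so $\Psi a\to a$ uniformly. Also $\ip{a,\mathsf Sa}=\ip{\Psi a,H\Psi a}$. Proposition \ref{prop_normal}(iv) and Lemma \ref{lem_Z} give
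\[
-2\Im\ip{a,\mathsf Sa}=\delta^3\sum_pQ_p(a^p)+o(\delta^3)\|a\|^2 .
\]
The forms $Q_p$ are positive definite, so this lies between $c\delta^3\|a\|^2$ and $C\delta^3\|a\|^2$. Hence $\|\mathsf S^{-1}\|\le C\delta^{-3}$ on $I$. The Hermitian part of $\mathsf S$ is positive definite at the left end of $I$ and negative definite at the right end. It is therefore singular at some $z\in I$, and there $\|\mathsf S^{-1}\|\ge c\delta^{-3}$.

By \eqref{eq_envelope},
\[
\mathcal R_\delta=(v\delta)^{-1}(AJ\Psi)\,\mathsf S^{-1}(A'^*J\Psi')^*+O(\delta^{-1}).
\]
For $a\in\mathcal N$ we have $\|Ja\|^2\to\sum_\pm\int\|U_\pm(0)a_\pm(X)\|_{\mathfrak h}^2\,dX$, and the maps $U_\pm(0):\C^2\to\mathfrak h$ are injective. So $AJ\Psi$ and $A'^*J\Psi'$ are bounded above and below on $\mathcal N$. Both bounds follow.
\end{proof}

\section{Further Discussions}\label{sec_discussion}

The exponents have a simple origin. A mode of unit power has width $1/\delta$, and hence amplitude $\delta^{1/2}$. Along a zigzag side, conservation of quasi-momentum forbids both reflection and radiation. Only a bounded neighbourhood of each corner acts as a source, and this source has size $\delta^{3/2}$. It couples to free space with strength of order one, which gives the power $\delta^3$. Its coupling to the reflected mode carries a further factor $\delta^{1/2}$, which gives the power $\delta^4$.

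The zigzag directions are essential. For an armchair side, the line of quasi-momenta coupled to $K$ passes through the light disc. The same count then suggests a loss of order $\delta^2$ on a side of length $1/\delta$. Rounding a corner on that scale should therefore increase the loss. We have not proved this.

Our results are asymptotic, and give no numerical bound at a prescribed gap width. We have not described the scattering near eigenvalues of $D$ for open $\Sigma$, where resonances may occur. Finally, the slabs in the appendix are magnetodielectric. For a purely dielectric slab, Assumptions \ref{as_dirac} and \ref{as_nofold} are properties of the band diagram that have to be checked separately.

\section{Out-going Green Operator of the Slab}\label{sec_green}

\subsection{Construction and Analyticity}

\begin{proof}[Proof of Proposition \ref{prop_green}]
\emph{Step 1.} Let $\Phi$ act on the $q$-th horizontal Fourier coefficient by convolution in $y$ with $ie^{i\beta(q)|y|}/(2\beta(q))$. Since $\M^2=-\Delta+\nabla\dv$ on each of $\bm E$ and $\bm H$, the out-going Green operator of the vacuum is
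\[
G_0=(\M+\omega+\omega^{-1}\nabla\dv)\Phi .
\]
Our problem is the equation $u=G_0g$ on the layer, where $g=f+\omega(\E-1)u$.

Up to a compact operator on $\mathfrak h$, $\omega G_0$ equals $-\Pi$. Here $\Pi$ is the compression of $-\nabla\dv(1-\Delta)^{-1}$ to the layer, so $0\le\Pi\le1$. The nonzero spectrum of $\Pi(\E-1)$ is that of $\Pi^{1/2}(\E-1)\Pi^{1/2}$, which stays above $-1$. Thus $1-\omega G_0(\E-1)$ is Fredholm of index zero. It is analytic off the light circle. At $\omega=\omega_*$ and $k\ne\pm K$, it is injective by Assumption \ref{as_nofold}. This proves (i) off the circle.

\emph{Step 2.} Near the circle only the term $q=k$ is singular, because the translates of the light disc are disjoint. With $\beta=\beta(k)$, its kernel is
\[
\frac{i}{2\beta}\big(\M_k+\omega-\omega^{-1}kk^{\top}\big)
\]
plus an analytic function of $(k,\omega,\beta)$. The matrix in brackets has the eigenvalues $\omega+|k|$, $\omega-|k|$ and $\omega-|k|^2/\omega$. The last two are analytic multiples of $\beta^2$. Hence $G_0=G_0'+i\beta^{-1}\mathsf L\mathsf L^*$. Here $G_0'$ is analytic, and the range of $\mathsf L:\C\to\mathfrak h$ is spanned, on the circle, by the grazing TE-like plane wave. The problem becomes
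\[
u=G_0'g+\mathsf Lc,\qquad \beta c=i\mathsf L^*g .
\]
This system for $(u,c)$ is analytic in $(k,\omega,\beta)$ and Fredholm of index zero.

Consider a null vector at $\beta=0$, $|k|=\omega=\omega_*$. The first equation extends $u$ to a solution for all $y$, with $-|y|/2$ as the kernel of $\Phi$ for $q=k$. The term that grows linearly in $y$ is proportional to $\mathsf L^*g$, which is zero. So $u$ is out-going. Assumption \ref{as_nofold} gives $u=0$, and then $c=0$. The system is therefore invertible nearby, which completes (i).

\emph{Step 3.} By Green's formula, $2\Im\ip{f,u}$ is the flux of $u^*\M_\nu u$ through the planes $|y|=h$. Evanescent waves carry no flux, and the propagating wave carries $|Y|\beta|u_k|^2/\omega$ through each plane. This is (ii).

For $k$ near $K$, Step 1 and the analytic Fredholm theorem show that the self-adjoint operator $\E^{-1}\M$ on $L^2(Y\times\R;\E)$ has discrete spectrum near $\omega_*$. After conjugation by $e^{ik\cdot x}$, it depends on $k$ through the bounded term $\E^{-1}\M_k$. Analytic perturbation theory \cite[Chapter VII]{Kato} gives an analytic orthonormal basis $U_+$ of the two-dimensional spectral subspace. Let $\lambda_+$ be the matrix of the operator in this basis. Its linear term is given by \eqref{eq_dirac_matrices}. Since $\mathcal T$ commutes with $\M$ and $\E$, we may take $U_-(\xi)=\mathcal TU_+(-\xi)$, column by column. This proves (iii).
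\end{proof}

\subsection{Positivity of the Corner Form}\label{sec_positive}

The idea is to continue the radiation amplitude analytically from the light disc to the Dirac point, where its singularity can be computed.

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
Fix $\omega=\omega_*$ and suppose that $Q_p(a)=0$. By \eqref{eq_F},
\[
f(k)=\Delta(k-K)\,\Delta(k+K)\,F_p(k)a
\]
is a trigonometric polynomial with values in $\mathfrak h$. For $q\in\R^2$, let $R(q)$ be the coefficient of $e^{iq\cdot x+i\beta(q)y}$ in the Rayleigh expansion of $G(q,\omega_*)f(q)$. It can be computed by integration over $Y\times(h-1,h)$, so it inherits the analyticity in Proposition \ref{prop_green}(i). By hypothesis, $R(q)=0$ for $|q|<\omega_*$.

Near the circle, write $q=\sqrt{\omega_*^2-\beta^2}\,(\cos\vartheta,\sin\vartheta)$. Then $R$ is analytic in $\beta$ near $0$ and vanishes for $\beta>0$. It therefore vanishes for small $\beta\in i(0,\infty)$, that is, just outside the circle.

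Let $\mathcal O$ be the plane with all translates of the light disc and all points of $\pm K+\Lambda^*$ removed. This set is connected and $R$ is real-analytic on it. So $R=0$ on $\mathcal O$. As $\mathcal O$ is $\Lambda^*$-periodic, \emph{all} Rayleigh coefficients of $G(k,\omega_*)f(k)$ vanish for $k\in\mathcal O$. These fields thus vanish for $|y|>h-1$.

Fix $\xi\ne0$ and let $\epsilon\to0$. By Proposition \ref{prop_green}(iii),
\[
\epsilon\,G(K+\epsilon\xi,\omega_*)f(K+\epsilon\xi)\longrightarrow v^{-1}U_+(0)(\sigma\cdot\xi)^{-1}U_+(0)^*f(K).
\]
Since $\Delta(0)=0$, neither $d_p$ nor $a_-$ contributes to $f(K)$. The parallelogram $Y_p$ is a period cell, so \eqref{eq_dirac_matrices} gives
\[
U_+(0)^*f(K)=-2\epsilon_pv\,\Delta(2K)\,\sigma_3a_+,\qquad \Delta(2K)\ne0 .
\]
The Bloch eigenfunction $U_+(0)(\sigma\cdot\xi)^{-1}\sigma_3a_+$ therefore vanishes for $|y|>h-1$. By unique continuation it is zero, so $a_+=0$. The same argument at $-K$ gives $a_-=0$.

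Finally, $\Gamma$ is continuous on $I$. It is positive there by the definition of $\mathcal I^{exc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(iv)]
For each of the two triangles $\triangle\subset Y$, let $g_\triangle(\xi)=\sum_nm_p(\triangle+n)e^{-i\xi\cdot n}$. Then
\[
F_p(k)a=\omega_*\sum_\pm\sum_\triangle g_\triangle(k\mp K)\,\one_\triangle bu_{a_\pm}.
\]
The distribution $g_\triangle$ is continuous near the symmetric compact set $\{k\mp K:|k|\le\omega_*\}$, and $g_\triangle(-\xi)=\overline{g_\triangle(\xi)}$. On this set it is a uniform limit of trigonometric polynomials, by the Stone--Weierstrass theorem. The symmetry allows us to take their coefficients real. A change of $d_p$ subtracts arbitrary such polynomials from the two functions $g_\triangle$. So $Q_p$ can be made arbitrarily small, while $\psi_z$ does not depend on $d_p$.
\end{proof}

\section{Analysis of the Envelope Operator}\label{sec_envelope}

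\subsection{Normal Form}

\begin{proof}[Proof of Proposition \ref{prop_normal}]
(i) For a constant model, let $e_j$ be any zigzag direction. The Bloch transform of $J\alpha$ is supported in the two strips
\[
\big\{k\in\mathbb T:\ (k\mp K)\cdot e_j\in[-\varrho,\varrho]+2\pi\mathbb Z\big\},
\]
one for each valley. They are disjoint from each other. They are also disjoint from the light disc, on which $|k\cdot e_j|\le\omega$. Both $B_j$ and $G_1$ commute with translation by $e_j$, so they preserve each strip.

In $A_jJ$ and $J^*A_j'$ we may therefore multiply $G_1$ by a smooth real function of $k\cdot e_j$ that is $1$ on the strips and $0$ near the light disc. The resulting multiplier $G_1^j$ is smooth and self-adjoint. All iterated commutators of $G_1^jB_j$ with the position operators are bounded. By the Leibniz rule the same is true of $(1-\delta G_1^jB_j)^{-1}$, which is thus local. This gives the claims on locality, self-adjointness and supports.

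The operator $V_j$ commutes with translation by $\delta e_j$. On both sides it is restricted to longitudinal frequencies of size at most $\varrho/\delta<\pi/\delta$. So it commutes with all translations along $e_j$.

(ii) We claim that
\begin{equation}\label{eq_separation}
\dist\big(X,\{m_\Sigma\ne m_j\}\big)\ge c\,\dist(X,\mathcal V)\qquad(X\in\Omega_j).
\end{equation}
We have $m_\Sigma=m_j$ on $\Omega_j$. The boundary of $\{m_\Sigma\ne m_j\}$ lies in the other sides and in the prolongations of side $j$. The prolongation beyond a vertex $p$ is at distance at least $\frac12|X-p|$ from $X$, because of the bisector rule. For another side $i$, the distance from $X$ to side $i$ is at least the mean of its distances to sides $i$ and $j$. This mean is at least $c\dist(X,\mathcal V)$. Indeed, two sides can meet only at a vertex and at a nonzero angle, and the two arms diverge. This proves \eqref{eq_separation}.

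The inequality \eqref{eq_separation} is invariant under dilation. It shows that $(B-B_j)S\one_{\Omega_j}$ is a corner operator whenever $S$ is local. So $C$ is a corner operator. The formulas \eqref{eq_AJ} follow from $A=A_j+\delta AG_1(B-B_j)A_j$ and $A'=1+\delta BAG_1$.

(iii) In the same way,
\[
J^*A'=\sum_j\one_{\Omega_j}J^*A_j'+\delta\,C'G_1A',\qquad C'=\sum_j\one_{\Omega_j}J^*A_j'(B-B_j),
\]
and $C'$ is a corner operator. Hence $J^*A'C$ is a corner operator. With \eqref{eq_AJ}, this is the first claim. The second follows from the first and the identity
\[
W_j-W_i=A_i'(B-B_i)A_j-A_i'(B-B_j)A_j .
\]

(iv) A direct computation gives $W-W^*=\delta W^*(G_1-G_1^*)W=i\delta W^*\rho W$. By (i) and \eqref{eq_AJ}, $\rho^{1/2}WJ=Z$.
\end{proof}

\subsection{Convergence to the Dirac Operator}

\begin{lemma}\label{lem_consistency}
The following hold for $H$, for $H^*$ and for the model operators.
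\begin{itemize}
\item[(i)] $\|H-H_0\|_{H^1\to H^{-1}}\le C\delta$, where for a model $H_0$ has the corresponding mass.
\item[(ii)] If $\alpha$ and $H\alpha$ are bounded in $L^2_N$, then $\ip X^N\alpha$ is bounded in $H^1$. If $H\alpha$ is also bounded in $L^4_N$, then $\ip X^N\alpha$ is bounded in $W^{1,4}\subset C^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The symbol of $T$ differs from the Dirac symbol by $O(\delta|\xi|^2)$. The blocks of $V$ that couple the valleys are corner operators. By H\"older's inequality their forms are bounded by $C\delta\|\alpha\|_{L^4}\|\gamma\|_{L^4}$, and $H^1\subset L^4$.

For a diagonal block we use $W=B+O(\delta)$. If $\alpha$ belongs to one valley, write $(J\alpha)(n)=\delta|Y|^{1/2}e^{\pm iK\cdot n}\check\alpha(X)$ for $X\in\delta(n+Y)$. Then $\check\alpha(X)$ is an average of $\alpha(X-\delta x')$ over $x'$. Its weight is $O(\ip{x'}^{-4})$ and has integral $U_\pm(0)$. Hence $\|\check\alpha-U_\pm(0)\alpha\|\le C\delta\|\nabla\alpha\|$. By \eqref{eq_dirac_matrices}, the matrix $-v^{-1}U_\pm(0)^*BU_\pm(0)$ of a cell equals $m_\Sigma\sigma_3+O(\delta)$, except within distance $C\delta$ of $\Sigma$. That neighbourhood contributes $O(\delta)\|\alpha\|_{H^1}\|\gamma\|_{H^1}$, by the trace theorem.

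(ii) The symbol of $(T-i)^{-1}$ is bounded in the class $S^{-1}$, uniformly in $\delta$. By Schur's test, $V$ is uniformly bounded on every $L^q_N$. Apply the Mikhlin multiplier theorem to $\alpha=(T-i)^{-1}\big(H\alpha+(z-i-V)\alpha\big)$, first with $q=2$ and then with $q=4$.
\end{proof}

\begin{lemma}\label{lem_models}
\begin{itemize}
\item[(i)] For a constant model, $H_j^{-1}$ is a Fourier multiplier that is bounded together with all its derivatives.
\item[(ii)] For a straight model, let $H_j^\pm(\kappa)$ be the operator on $L^2(\R_\tau;\C^2)$ obtained in the valley $\pm$ by Fourier transform in $s$. It is invertible except at one point $\kappa_j^\pm$. Its kernel there is spanned by a function $\varphi_j^\pm$ with $\ip{\varphi_j^\pm,\partial_\kappa H_j^\pm\varphi_j^\pm}=\pm1$. Moreover,
\begin{equation}\label{eq_pole}
H_j^\pm(\kappa)^{-1}\mp\frac{\varphi_j^\pm\ip{\varphi_j^\pm,\cdot\,}}{\kappa-\kappa_j^\pm}
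\end{equation}
is smooth in $\kappa$ and uniformly bounded.
\item[(iii)] The modes $\phi_j^\pm=e^{i\kappa_j^\pm s}\varphi_j^\pm(\tau)$ decay faster than any power of $\tau$, uniformly in $\delta$. With a suitable phase, they converge in $L^2_{-1}$ to $(\phi_j,0)$ and $(0,\overline{\phi_j})$.
\end{itemize}
\end{lemma}

\begin{proof}
Large frequencies are handled by the ellipticity of $T$ and the boundedness of $V_j$. By locality, all derivatives of positive order of the symbols are uniformly bounded. On bounded frequency sets, Lemma \ref{lem_consistency} gives norm resolvent convergence to the Dirac fibres. This proves (i).

In the valley $+$, the Dirac fibre is $\kappa\,\sigma\cdot e_j+D_\perp$, and the two terms anticommute. On the two eigenspaces of $\sigma\cdot e_j$, the square of $D_\perp$ is $-\partial_\tau^2+1$ with a point interaction of strength $\mp2$. So the spectrum of the fibre in $(-1,1)$ consists at most of the simple eigenvalue $\kappa$, with eigenfunction $e^{-|\tau|}\varsigma_j$.

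It follows that $H_j^+(\kappa)$ is uniformly invertible away from $\kappa=z$. Near that point it has one simple isolated eigenvalue, equal to $\kappa-z+O(\delta)$. The second derivative of this eigenvalue is bounded, so its first derivative tends to $1$. This gives (ii) and the convergence in (iii). The other valley is treated in the same way.

For the decay, let $i$ be the constant model that agrees with $m_j$ on one side of the line. Then $\phi_j^\pm=H_i^{-1}(V_i-V_j)\phi_j^\pm$. The operator $V_i-V_j=-v^{-1}J^*A_j'(B_i-B_j)A_iJ$ factors, through local operators, over the other side. By (i), the kernel of $H_i^{-1}$ decays rapidly off the diagonal. The decay follows.
\end{proof}

In particular, $H(\theta_j\phi_j^\pm)=[H_j,\theta_j]\phi_j^\pm+(V-V_j)\theta_j\phi_j^\pm$ is bounded in every $L^2_N$. The Fourier transform in $s$ of $g_j^\pm=H_j(\theta_j\phi_j^\pm)$ is $\widehat{\theta_j'}(\kappa-\kappa_j^\pm)H_j^\pm(\kappa)\varphi_j^\pm/(i(\kappa-\kappa_j^\pm))$. Therefore
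\begin{equation}\label{eq_residue}
i\ip{\varphi_j^\pm,\hat g_j^\pm(\kappa_j^\pm)}=\pm\big(\theta_j(+\infty)-\theta_j(-\infty)\big).
\end{equation}

\subsection{Far-field Asymptotics and Uniform Solvability}

In this subsection $\Sigma$ is open and $\delta\ge0$.

\begin{lemma}\label{lem_farfield}
If $\alpha\in L^2_{-2}$ and $H\alpha\in L^2_1$, then $\alpha\in\mathcal X$ and
\[
\|\alpha\|_{\mathcal X}\le C\big(\|H\alpha\|_1+\|\alpha\|_{-2}\big).
\]
The same holds for $H^*$.
\end{lemma}

\begin{proof}
Since $H-H^*$ is a corner operator, it suffices to treat $H$. Normalize so that $\|H\alpha\|_1+\|\alpha\|_{-2}=1$.

\emph{Step 1: away from the arms.} Consider the part of $\{\dist(X,\Sigma)\ge c\ip X\}$ on one side of $\Sigma$, and let $i$ be the constant model of that side. Write
\[
\alpha=H_i^{-1}H\alpha+H_i^{-1}(V_i-V)\alpha .
\]
The first term is bounded in $L^2_1$. For the second we use Proposition \ref{prop_normal}(iii). A point $X$ of the region and a point $X'$ in the support of $B-B_i$ are at distance at least $c(\ip X+\ip{X'})$. The kernels involved decay rapidly, so $\alpha$ is bounded in $L^2_1$ on the region.

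\emph{Step 2: along an arm.} Let $\zeta_j$ be a smooth cutoff with bounded gradient. We take it equal to $1$ in a narrow cone around the far part of the arm $j$, and supported in a slightly wider cone. Put
\[
g=H_j(\zeta_j\alpha)=\zeta_jH\alpha+\zeta_j(V_j-V)\alpha+[H_j,\zeta_j]\alpha .
\]
The second term is estimated as in Step 1. The commutator is uniformly bounded, and its kernel decays rapidly away from the support of $\nabla\zeta_j$. Outside a bounded set, a conic neighbourhood of that support is covered by Step 1. Hence $\|g\|_1\le C$, and $\hat g$ is bounded in $H^1(\R_\kappa;L^2)$.

By \eqref{eq_residue} there are bounded numbers $c_j^\pm$ such that $g'=g-\sum_\pm c_j^\pm g_j^\pm$ satisfies $\ip{\varphi_j^\pm,\hat g'(\kappa_j^\pm)}=0$. By \eqref{eq_pole} and Hardy's inequality, $H_j(\kappa)^{-1}\hat g'$ is the transform of a function $w_j$ that is bounded in $L^2$.

The function $\zeta_j\alpha-\sum c_j^\pm\theta_j\phi_j^\pm-w_j$ is annihilated by $H_j$. It is tempered in $s$ with values in $L^2(\R_\tau)$, because $\zeta_j$ is supported in a cone. The pole in \eqref{eq_pole} is simple, so this function is a combination of $\phi_j^+$ and $\phi_j^-$. It is square integrable on a half-plane where $\zeta_j=\theta_j=0$, so it vanishes.

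Together with Step 1, this gives the decomposition of $\alpha$ with $w$ bounded in $L^2$. Lemma \ref{lem_consistency}(ii) bounds $w$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flux}(i)]
Both sides of \eqref{eq_flux} are sesquilinear, so we may consider the terms of $\alpha$ and $\gamma$ separately.

Suppose that one of the two is in $H^1$. Insert a smooth cutoff at radius $R$. Its commutator with $H$ has norm $O(1/R)$, and an element of $\mathcal X$ has norm $O(R^{1/2})$ on the disc of radius $R$. Letting $R\to\infty$ shows that the left side is zero.

For cut-off modes on different arms, the integrals converge absolutely and the left side is again zero. On the same arm we may replace $H$ by $H_j$, for the same reason. The two valleys then decouple. In one valley the left side is $i\ip{\phi_j^\pm,[H_j,\theta_j^2]\phi_j^\pm}$, which is given by \eqref{eq_residue} with $\theta_j^2$ in place of $\theta_j$.
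\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_solve}]
\emph{Step 1: an a priori bound.} We claim that
\begin{equation}\label{eq_apriori}
\|\alpha\|_{\mathcal X}\le C\|H\alpha\|_1\quad\text{if the incoming amplitudes of $\alpha$ vanish.}
\end{equation}
Suppose not. By Lemma \ref{lem_farfield}, there are then $\delta_n\to0$, $z_n\to z$ and such $\alpha_n$ with $\|\alpha_n\|_{-2}=1$ and $\|H\alpha_n\|_1\to0$. By the same lemma the $\alpha_n$ are bounded in $\mathcal X$. Along a subsequence, the amplitudes converge and the remainders converge weakly in $H^1$. So $\alpha_n\to\alpha$ in $L^2_{-2}$, where $\alpha\ne0$ lies in the space $\mathcal X$ for $\delta=0$ and has no incoming amplitudes.

Lemma \ref{lem_consistency}(i) and the kernel bounds on $V$ give $H_0\alpha=0$. As $H_0$ is self-adjoint, \eqref{eq_flux} shows that the outgoing amplitudes vanish too. Thus $z$ is an eigenvalue of $D$ or of $\overline D$, a contradiction. The same proof gives \eqref{eq_apriori} for $H^*$ when the outgoing amplitudes vanish.

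\emph{Step 2: existence.} After subtracting cut-off modes, we may suppose that the prescribed amplitudes are zero. Consider all $\gamma\in\mathcal X$ with $H^*\gamma\in L^2_1$ and no outgoing amplitudes. By Step 1, $|\ip{\gamma,f}|\le C\|H^*\gamma\|_1\|f\|_1$. The Hahn--Banach theorem gives $\alpha\in L^2_{-1}$ with $\ip{H^*\gamma,\alpha}=\ip{\gamma,f}$ for all these $\gamma$.

Test functions $\gamma$ give $H\alpha=f$, so $\alpha\in\mathcal X$. The choices $\gamma=\theta_L\phi_L^+$ and $\gamma=\theta_R\phi_R^-$ in \eqref{eq_flux} show that $\alpha$ has no incoming amplitudes. The argument for $H^*$ is symmetric. This proves (i), and (ii) follows from Lemma \ref{lem_consistency}(ii).

\emph{Step 3: convergence.} As in Step 1, every limit point of $\alpha_\delta$ solves the problem for $\delta=0$. That solution is unique, and it is $(\psi_z,0)$ because the valleys decouple. By (ii) and the Arzel\`a--Ascoli theorem, the convergence is locally uniform. Allowing $z$ to vary along the sequence gives uniformity in $z$.
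\end{proof}

\subsection{Return to the Maxwell System}

\begin{proof}[Proof of Propositions \ref{prop_straight} and \ref{prop_flux}(ii)]
\emph{Step 1: the pair \eqref{eq_pair}.} Let $u$ and $P$ be tempered fields on the layer whose Bloch transforms are $L^2$ near the light circle. The multiplier $G_1$ acts on such fields.

Suppose that \eqref{eq_pair} holds. Extend $\tilde u=\chi U_\pm\alpha_\pm^\sharp+G_1\tilde P$ to all $y$ by its Rayleigh expansion. The second equation says that $(\lambda_\pm-\omega)\alpha_\pm^\sharp=\chi U_\pm^*\tilde P$ on the support of $\chi$. Hence
\[
(\M-\omega\E)\tilde u=\chi\E U_\pm(\lambda_\pm-\omega)\alpha_\pm^\sharp+\tilde P-\chi^2\E U_\pm U_\pm^*\tilde P=\tilde P .
\]
So $u$ solves $(\M-\omega\E)u=P$ and satisfies \eqref{eq_outgoing}.

Conversely, let $u$ be such a solution. Define $\alpha=J^\flat u$ by $\alpha_\pm^\sharp=\chi\ip{U_\pm,\E\tilde u}_{L^2(Y\times\R)}$. The evanescent field outside the layer is determined by the field inside it, smoothly in $k$, so $J^\flat$ is local. Pairing the equation with $U_\pm$ gives the second equation of \eqref{eq_pair}. Away from the valleys we have $\tilde u=G\tilde P$. Near them, $\tilde u=U_\pm\ip{U_\pm,\E\tilde u}+G_{reg}\tilde P$. These two identities give the first equation of \eqref{eq_pair}.

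For $u,f\in\ell^2$, this justifies \eqref{eq_envelope}.

\emph{Step 2: straight interfaces.} Apply Step 1 at a fixed value of $k\cdot e_j$, where $1-\delta G_1B_j$ is still invertible by a Neumann series. It shows that the guided modes are exactly the multiples of $u=A_jJ\phi_j^\pm$. We compute the power of $u$.

Write $\varphi=\varphi_j^\pm$ and $P=\delta B_ju$, and let $z(\kappa)$ be the inverse of $z\mapsto\kappa_j^\pm$. Differentiating the eigenvalue equation gives $z'(\kappa)\ip{\varphi,-\partial_zH_j\varphi}=\pm1$. Since $\partial_\omega W_j=A_j'm_jbA_j+\delta W_j(\partial_\omega G_1)W_j$,
\begin{equation}\label{eq_energy}
\ip{\varphi,-\partial_zH_j\varphi}=\|\varphi\|^2+\ip{P,\partial_\omega G_1P}+\delta\ip{u,m_jbu}.
\end{equation}
All terms here are taken per unit of slow length. For almost every $k$ on the line,
\[
\int_{Y\times\R}\tilde u^*\E\tilde u=\ip{\tilde P,\partial_\omega G\,\tilde P}=\big|\chi(\lambda_\pm-\omega)^{-1}U_\pm^*\tilde P\big|^2+\ip{\tilde P,\partial_\omega G_1\tilde P}.
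\]
By \eqref{eq_pair}, this is the density of the first two terms in \eqref{eq_energy}. So the energy $\int u^*(\E+\delta m_jb)u$ of one period is $\delta\ip{\varphi,-\partial_zH_j\varphi}$. By the Feynman--Hellmann formula, the power is this energy times the group velocity $vz'(\kappa)$. It equals $\pm v\delta$. This proves Proposition \ref{prop_straight} and the formula for $u_j^\pm$. Step 1 also gives $J^\flat A_jJ\phi_j^\pm=\phi_j^\pm$.

\emph{Step 3: bent interfaces.} By \eqref{eq_AJ}, locality and transverse decay, the following hold modulo square integrable functions:
\[
AJ\theta_j\phi_j^\pm\equiv(v\delta)^{1/2}\one_ju_j^\pm,\qquad (v\delta)^{1/2}J^\flat\one_ju_j^\pm\equiv\theta_j\phi_j^\pm,\qquad B\one_ju_j^\pm\equiv B_j\one_ju_j^\pm .
\]
In particular, all the fields concerned have Bloch transforms in $L^2$ near the light circle.

If $\alpha\in\mathcal X$ and $H\alpha=0$, then $u=AJ\alpha$ and $P=\delta Bu$ satisfy \eqref{eq_pair}. So $u$ is a solution of Maxwell's equations with the corresponding amplitudes.

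Conversely, let $u$ be a scattering solution and let $\alpha=J^\flat u$. Then $\alpha$ has the corresponding amplitudes and $u-AJ\alpha\in\ell^2$. This difference is annihilated by $1-\delta G_1B$, so it is zero. The second equation of \eqref{eq_pair} then reads $H\alpha=0$, and $\alpha\in\mathcal X$ by Lemma \ref{lem_farfield}.
\end{proof}

\section{Some Properties of the Dirac Scattering State}\label{sec_dirac}

In this section $\delta=0$, and we work in the first valley.

\begin{proof}[Proof of Proposition \ref{prop_dirac}]
Proposition \ref{prop_solve} gives existence and uniqueness of $\psi_z$ when $z$ is not an eigenvalue.

\emph{Step 1: exponential decay.} Fix a compact interval $I\subset(-1,1)$ containing $0$. Let $\varpi$ be a Lipschitz function that is comparable to $|X|$ at infinity and equals $|s|$ on the cones around the arms. For small $\nu>0$, Lemma \ref{lem_farfield} remains true with $H\alpha$ measured in $e^{-\nu\varpi}L^2$ and $w$ in $e^{-\nu\varpi}H^1$.

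Indeed, in Step 1 of its proof the bulk resolvents now have exponentially decaying kernels. In Step 2, the function $\hat g$ extends analytically to $|\Im\kappa|<\nu$ with uniform $L^2$ bounds. The operator \eqref{eq_pole} extends analytically and boundedly to that strip, because the Dirac fibre is linear in $\kappa$. So $e^{\nu|s|}w_j\in L^2$.

By local elliptic regularity, eigenfunctions and the remainder of $\psi_z$ decay exponentially, also pointwise.

\emph{Step 2: a stream function at $z=0$.} The map $\psi\mapsto\sigma_1\overline\psi$ preserves the equation $D\psi=0$. We call its fixed points \emph{real}. They have the form $\psi=(f,\overline f)$ with
\[
\overline\partial f=\tfrac i2\,m_\Sigma\overline f ,
\]
where we use the complex coordinate $\zeta=X_1+iX_2$. The current $(\psi^*\sigma_1\psi,\psi^*\sigma_2\psi)$ is continuous and divergence-free. So it equals $(\partial_2S,-\partial_1S)$ for a real $C^1$ function $S$, and
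\[
i(\partial_1S-i\partial_2S)=2f^2 .
\]
By the similarity principle \cite[Chapter III]{Vekua}, a solution of $|\overline\partial f|\le C|f|$ is locally a holomorphic function times a continuous function without zeros. Thus, if $f\not\equiv0$, each zero $\zeta_0$ of $f$ has a finite order $l\ge1$, and
\begin{equation}\label{eq_saddle}
S(\zeta)-S(\zeta_0)=\Re\big(c(\zeta-\zeta_0)^{2l+1}\big)+o\big(|\zeta-\zeta_0|^{2l+1}\big),\qquad c\ne0 .
\end{equation}
At all other points $\nabla S\ne0$. Hence $S$ has no local extremum.

If $0$ were an eigenvalue, there would be a real eigenfunction. By Step 1, its stream function would have a limit at infinity, and so would attain an extremum. Therefore $0$ is not an eigenvalue.

\emph{Step 3: $\psi_0$ has no zero.} By uniqueness, $\psi_0$ is real. By \eqref{eq_flux}, its amplitude on $\Sigma_R$ has modulus one. Up to an exponentially small error, its current near the arm $j$ is $e^{-2|\tau|}e_j$, and it is zero elsewhere. So $S$ tends to two different constants $S_-<S_+$ on the two sides of $\Sigma$, with an asymptotically monotone profile across each arm. As $S$ has no extremum, $S_-<S<S_+$ everywhere.

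Fix $S_0\in(S_-,S_+)$. On every large circle, each of the sets $\{S>S_0\}$ and $\{S<S_0\}$ is a single arc. These sets have no bounded components, again because $S$ has no extremum. Each of them is therefore connected.

Suppose that $f(\zeta_0)=0$, and take $S_0=S(\zeta_0)$. By \eqref{eq_saddle}, at least six short segments issue from $\zeta_0$ on which $S-S_0$ has alternating signs. Join two of the positive segments by a path in $\{S>S_0\}$, so as to form a Jordan curve through $\zeta_0$. This curve separates two negative segments, which contradicts the connectedness of $\{S<S_0\}$.

\emph{Step 4: analyticity.} Consider the family
\[
\C\times e^{-\nu\varpi}H^1\ni(c,w)\longmapsto(D-z)(c\,\theta_R\phi_R+w)\in e^{-\nu\varpi}L^2 .
\]
It is analytic for $z$ near $I$. For $z\in I$, the estimate of Step 1 has a compact remainder, so the operator is semi-Fredholm. By Step 1 and Proposition \ref{prop_solve}, it is bijective exactly when $z$ is not an eigenvalue of $D$. This is the case at $z=0$, so the index is zero on $I$.

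By the analytic Fredholm theorem, the inverse is meromorphic near $I$. Hence $I$ contains finitely many eigenvalues, and $\psi_z$ is meromorphic with values in $H^1_{loc}$. Local elliptic regularity gives the same for its point values.
\end{proof}

\begin{lemma}\label{lem_large}
Let $\Sigma=L\Sigma_0$ be closed. There are $\eta,L_0>0$ such that, for $L\ge L_0$, the operator $D$ has an eigenvalue in $(-\eta,\eta)$. Moreover, no eigenfunction with eigenvalue in this interval vanishes at a vertex.
\end{lemma}

\begin{proof}
The mass is constant outside a bounded set, so the spectrum in $(-1,1)$ is discrete. Cutting off $e^{-|\tau|}\varsigma_j$ in the middle of a side gives a function with $\|D\psi\|\le CL^{-1}\|\psi\|$. So there is an eigenvalue of size $O(1/L)$.

Suppose that the second claim fails. Then there are $L_n\to\infty$, eigenvalues $z_n\to0$ and eigenfunctions $\psi_n$ with $\max|\psi_n|=1$, each vanishing at a vertex. The bulk resolvents give $|\psi_n(X)|\le Ce^{-c\dist(X,\Sigma)}$. The current is divergence-free. So its flux through long segments across $\Sigma$ does not depend on their position, up to exponentially small errors.

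Translate $\psi_n$ to any sequence of points at bounded distance from $\Sigma$. A subsequence converges locally uniformly to a bounded solution at $z=0$, for a straight line or for a single bend. By Lemma \ref{lem_farfield} and uniqueness, whose proofs also cover the straight line, the limit is $c\phi_j$ or $c\psi_0$. Its flux is $|c|^2$.

At the maximum points of $|\psi_n|$ we get $c\ne0$. At the vertex we get $c=0$, because $\psi_0$ has no zero. The two fluxes must agree, which is a contradiction.
\end{proof}

\appendix
\section{Slabs that Satisfy the Assumptions}

\begin{proposition}\label{prop_example}
There are piecewise smooth $\varepsilon,\mu$ and a bounded $b$ for which Assumptions \ref{as_slab}--\ref{as_nofold} hold.
\end{proposition}

\begin{proof}
\emph{Step 1: a planar crystal.} We use the strong-binding theorem of \cite[Theorem 6.1]{FLW}, together with the Bloch modes constructed in its proof. It provides a smooth honeycomb potential $V_0$ with the following properties. The first two bands of $-\Delta+V_0$ meet at $\pm K$ in Dirac points of energy $E_D$. At all other quasi-momenta they lie strictly on opposite sides of $E_D$. The two Dirac modes concentrate on different sublattices.

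Let $g>0$ be the periodic ground state, with energy $E_0$. Put $\varepsilon_1=Ng^{-2}$ and $\mu_1=g^2$. By the ground state transformation, the planar TE equation $-\nabla\cdot\varepsilon_1^{-1}\nabla H_3=\omega^2\mu_1H_3$ has the bands $\omega^2=(E-E_0)/N$. For large $N$, its Dirac frequency $\omega_D$ is less than $\frac{2\pi}3$.

\emph{Step 2: the slab.} For small $d$ and large $M$, set
\[
(\varepsilon,\mu)=\begin{cases}(M\varepsilon_1,\ \mu_1/M),&|y|<d,\\ (1,\ \tfrac12),&d<|y|<d+1,\\ (1,\ 1),&|y|>d+1 .\end{cases}
\]
In $y>d$, no nonzero out-going wave with horizontal wave vector $q$ has zero tangential electric field at $y=d$. For $|q|<\omega$, this follows from conservation of power. For $|q|\ge\omega$, it follows by integrating the two scalar equations by parts, since $|q|^2-\omega^2\varepsilon\mu\ge0$ with strict inequality for $y<d+1$.

The exterior admittance is therefore continuous in $(q,\omega)$, also at $|q|=\omega$. For large $q$ it is $O(|q|)$ in one polarization and $O(1/|q|)$ in the other. So it defines a uniformly bounded form $\mathfrak n_{k,\omega}$ on $H(\curl)$ of the core $Y\times(-d,d)$. This form is Hermitian and analytic near $\pm K$. The out-going Bloch solutions are the null vectors of
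\begin{equation}\label{eq_core}
\int_{Y\times(-d,d)}\big(\mu_1^{-1}|\curl\bm E|^2-\omega^2\varepsilon_1|\bm E|^2\big)+M^{-1}\mathfrak n_{k,\omega}(\bm E).
\end{equation}

For $M=\infty$ the variables separate. The horizontal components are proportional to $\cos(l\pi y/d)$, and $E_3$ to $\sin(l\pi y/d)$. The value $l=0$ gives the planar crystal. For $l\ge1$, we can subtract a gradient from $\bm E$ to obtain a field $\bm E'$ with $E_3'=0$, and then $\|\curl\bm E\|\ge(\pi/d)\|\bm E'\|$. An eigenfield with $\omega\ne0$ is $\varepsilon_1$-orthogonal to gradients, so $|\omega|\ge c/d$. Fix $d$ so small that these frequencies lie well above $\omega_D$.

\emph{Step 3: large $M$.} Near $(K,\omega_D)$, a Schur complement reduces \eqref{eq_core} to a Hermitian $2\times2$ matrix. It is analytic in $(\xi,\omega)$ and converges, with all derivatives, as $M\to\infty$. Rotation and inversion combined with $\mathcal T$ force this matrix to be scalar at $\xi=0$. They also force its linear part in $\xi$ to be a multiple of $\sigma\cdot\xi$, in a suitable basis.

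So the matrix vanishes at $\xi=0$ for some $\omega_*$ close to $\omega_D$, and the bands cross conically there. At $\omega_*$ it is invertible for $\xi\ne0$ in a neighbourhood that does not depend on $M$. Outside this neighbourhood and its image at $-K$, the form \eqref{eq_core} is invertible for large $M$ by a Neumann series. This gives Assumption \ref{as_nofold} and the first two relations of \eqref{eq_dirac_matrices}.

Let $\bm H_1,\bm H_2$ be the magnetic fields of the two Dirac modes. After normalization they converge in the core to the planar modes, so $|\bm H_1|\not\equiv|\bm H_2|$. Take $b_\varepsilon=0$ and $b_\mu=\operatorname{sign}(|\bm H_2|-|\bm H_1|)\one_{|y|<d}$. This function is rotation invariant and odd in $x$. Hence the matrix $(\ip{u_i,bu_j})$ is diagonal and traceless, and it is a negative multiple of $\sigma_3$. Multiplying $b$ by a constant gives the last relation of \eqref{eq_dirac_matrices}.
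\end{proof}

\end{document}
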